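\documentclass[final, reqno, 11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\numberwithin{equation}{section}

\title[Strichartz Estimates for a Potential in Brownian Motion]{A Short Proof of Strichartz Estimates for a Potential in Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the averaged endpoint Strichartz estimates of Beceanu and Soffer for a potential carried by a fast Brownian motion. The proof compares the solution with the free wave at each fixed time, by expanding an even power.
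\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}

Let $B_t$ be a standard Brownian motion in $\R^3$, let $\alpha>0$, and let $Z$ solve
\begin{equation}\label{eq}
i\partial_t Z = -\Delta Z + V(x-\alpha B_t)Z,\qquad Z(0)=Z_0\in L^2(\R^3).
\end{equation}
The initial data are deterministic and the potential $V\in L^{3/2,1}$ may be complex. Along each path the equation has a unique global solution; see Appendix \ref{app}.

Beceanu and Soffer \cite[Theorem 1.5]{BeSo1} found that, for large $\alpha$, $Z$ is close on average to the free wave $e^{it\Delta}Z_0$ in the endpoint Strichartz norms.\footnote{The sign in (\ref{eq}) is the one for which the free flow is $e^{it\Delta}$, as in the conclusion of that theorem. Complex conjugation gives the statements for the opposite sign.} Here their theorem is derived from two observations.

First, by Galilean invariance, each term of the Duhamel series for $Z(t)$ is a superposition of translated and modulated copies of $e^{it\Delta}Z_0$. These copies are not random and all have the same $L^p$ norm.

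Second, the path enters only through scalar phases $e^{\pm i\alpha\xi\cdot B_s}$, and any product of such phases has an explicit positive expectation. For even $p$, the $p$-th moment of the $L^p$ norm is therefore controlled by H\"older's inequality and one Gaussian integral.

\subsection{Fixed times}
Throughout, we set
$$
\kappa := C_0\,\alpha^{-2}\|V\|_{L^{3/2,1}},
$$
where $C_0$ is the absolute constant in (\ref{kato}) below. Section \ref{fixed} contains the following comparison.

\begin{proposition}\label{prop}
Let $V\in L^{3/2,1}$ and let $p\geq 2$ be an even integer with $p\kappa\leq 1/2$. Then, for every $t\geq 0$,
$$
\big(\E\|Z(t)-e^{it\Delta}Z_0\|_p^p\big)^{1/p}\leq 2p\kappa\,\|e^{it\Delta}Z_0\|_p.
$$
\end{proposition}

In particular, for $Z_0\in L^2\cap L^{p'}$ the solution decays in $L^p$, on average, at the free rate $t^{-3(1/2-1/p)}$.

\subsection{Strichartz estimates}
The main theorem is proved in Section \ref{strichartz}, using only the exponents $p=2$ and $p=8$.

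\begin{theorem}\label{thm}
Let $V\in L^{3/2,1}$ and $\alpha\geq\alpha_0:=4(C_0\|V\|_{L^{3/2,1}})^{1/2}$. Then, on the time interval $[0,\infty)$ and with an absolute constant $C$,
$$
\sup_{\|Z_0\|_2=1}\Big(\E\|Z-e^{it\Delta}Z_0\|^2_{L^\infty_tL^2_x\cap L^2_tL^{6,2}_x}\Big)^{1/2}\leq C\alpha^{-2}\|V\|_{L^{3/2,1}}.
$$
In particular, for each $Z_0\in L^2$, almost surely $Z\in L^\infty_tL^2_x\cap L^2_tL^{6,2}_x$.
\end{theorem}

The statement in \cite{BeSo1} is the same bound for the first moment, which follows by Cauchy--Schwarz. The power $\alpha^{-2}$ is optimal; see Remark \ref{sharp}.

\subsection{History of the problem}
Almost sure asymptotic completeness is due to Pillet \cite{Pil} for Markovian potentials confined to a bounded region, and to Cheremshantsev \cite{Che} for Brownian motion in the whole space. Strichartz estimates first appear in \cite{BeSo1}, which contains the only earlier argument for Theorem \ref{thm} that I know. The later paper \cite{BeSo2} treats Markov processes on a compact state space, through the averaged density matrix and a Wiener theorem.

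In \cite{BeSo1} the quantity estimated is $\E\||V|^{1/2}(x-\alpha B_t)Z\|^2_{L^2_{t,x}}$. It is expanded into words in two operations on sesquilinear forms, the Fourier kernels of these words are found recursively, and the result is inserted into the inhomogeneous Strichartz inequality. The proof below needs no weighted estimate, no forms and no kernels. This also matters for the rate. The free wave already contributes $\alpha^{-2}$ to the \emph{square} of the weighted norm, so, as far as I can see, that route gives $\alpha^{-1}$ rather than the stated $\alpha^{-2}$.

We keep from \cite{BeSo1} the Duhamel expansion, the averaging on the Fourier side after ordering the times, and the final iterated integral, which is reproved in Lemma \ref{gauss}. The use of the Galilean identity (\ref{gal}) for $L^p$ bounds is the cancellation lemma of Journ\'e--Soffer--Sogge \cite{JSS}; see Yajima \cite{Yaj} for wave operators and Soffer--Wu \cite{SoWu} for time-dependent potentials. Expanding an even power and taking absolute values of the coefficients is the majorant argument of Hardy--Littlewood \cite{HaLi}. Similar moment computations underlie Khas'minskii's lemma \cite{Kha} and averaging along irregular curves \cite{CaGu}. The supremum in time is handled by a variant of Ottaviani's classical argument for sums of independent variables.

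\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\|\cdot\|_{L^2_\omega}$ for the $L^2$ norm on the probability space, and $\F_t=\sigma(B_s:s\leq t)$. Constants implicit in $\les$ and $\approx$ are absolute. The Fourier transform is normalized by $V(x)=\int e^{ix\cdot\xi}\widehat V(\xi)\dd\xi$.

For the Lorentz spaces $L^{p,q}$ we use H\"older's inequality \cite{ONe} and the identity
\begin{equation}\label{lorentz}
(L^{p_0},L^{p_1})_{\theta,q}=L^{p,q},\qquad \tfrac1p=\tfrac{1-\theta}{p_0}+\tfrac{\theta}{p_1},\quad p_0\neq p_1,\quad 0<\theta<1;
\end{equation}
see \cite[Theorem 5.3.1]{BeLo}.

For an interval $I$ with left endpoint $a$, let $X(I)=C_b(I;L^2)\cap L^2(I;L^{6,2})$. The estimates of Keel--Tao \cite[Theorem 10.1]{KeTa} for the free equation are
\begin{align}
\|e^{it\Delta}f\|_{X(I)}&\les\|f\|_2,\label{hom}\\
\Big\|\int_a^te^{i(t-s)\Delta}F(s)\dd s\Big\|_{X(I)}&\les\min\big(\|F\|_{L^1(I;L^2)},\|F\|_{L^2(I;L^{6/5,2})}\big).\label{inhom}
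\end{align}

\section{Dispersive bounds at a fixed time}\label{fixed}

The Fourier transform maps $L^1$ to $L^\infty$ and $L^2$ to $L^2$, hence $L^{3/2,1}$ to $L^{3,1}$ by (\ref{lorentz}). Since $|\xi|^{-2}\in L^{3/2,\infty}$, there is an absolute constant $C_0$ such that
\begin{equation}\label{kato}
\sup_{\eta\in\R^3}\int_{\R^3}\frac{2|\widehat V(\xi)|}{\alpha^2|\xi+\eta|^2}\dd\xi\leq C_0\,\alpha^{-2}\|V\|_{L^{3/2,1}}=\kappa.
\end{equation}

\begin{lemma}\label{gauss}
Given signs $\epsilon_1,\ldots,\epsilon_N$, let $\phi(s,\xi)=\E\exp\big(i\alpha\sum_{k=1}^N\epsilon_k\xi_k\cdot B_{s_k}\big)$. Then $\phi>0$ and
$$
\int_{0<s_1<\ldots<s_N}\int_{\R^{3N}}\phi(s,\xi)\prod_{k=1}^N|\widehat V(\xi_k)|\dd\xi\dd s\leq\kappa^N.
$$
\end{lemma}

\begin{proof}
Put $s_0=0$ and $\sigma_k=\sum_{j\geq k}\epsilon_j\xi_j$. Then $\sum_k\epsilon_k\xi_k\cdot B_{s_k}=\sum_k\sigma_k\cdot(B_{s_k}-B_{s_{k-1}})$. For ordered times the increments are independent, so
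$$
\phi(s,\xi)=\prod_{k=1}^Ne^{-\alpha^2(s_k-s_{k-1})|\sigma_k|^2/2},\qquad
\int_{0<s_1<\ldots<s_N}\phi(s,\xi)\dd s=\prod_{k=1}^N\frac{2}{\alpha^2|\sigma_k|^2}.
$$
Now integrate in $\xi_1,\ldots,\xi_N$, in this order. At the $k$-th step, $\xi_k$ occurs only in $\widehat V(\xi_k)$ and in $\sigma_k$, so by (\ref{kato}) the step contributes at most $\kappa$.
\end{proof}

Suppose that $V$ is a Schwartz function. Galilean invariance of the free flow is the identity
\begin{equation}\label{gal}
G_{s,\xi}f:=e^{is\Delta}e^{ix\cdot\xi}e^{-is\Delta}f=e^{ix\cdot\xi-is|\xi|^2}f(x-2s\xi).
\end{equation}
Iterate Duhamel's formula and insert $V(x-\alpha B_s)=\int e^{ix\cdot\xi}e^{-i\alpha\xi\cdot B_s}\widehat V(\xi)\dd\xi$. This gives
\begin{equation}\label{series}
Z(t)-e^{it\Delta}Z_0=D(t)e^{it\Delta}Z_0,\qquad D(t):=\sum_{n\geq1}D_n(t),
\end{equation}
where, with $\Sigma=\{0<s_1<\ldots<s_n<t\}$ and $f_{s,\xi}=G_{t-s_n,\xi_n}\cdots G_{t-s_1,\xi_1}f$,
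\begin{equation}\label{Dn}
D_n(t)f=(-i)^n\int_\Sigma\int_{\R^{3n}}f_{s,\xi}\prod_{k=1}^n\widehat V(\xi_k)e^{-i\alpha\xi_k\cdot B_{s_k}}\dd\xi\dd s.
\end{equation}
By (\ref{gal}), $\|f_{s,\xi}\|_p=\|f\|_p$. Thus $\|D_n(t)\|_{L^p\to L^p}\leq(t\|\widehat V\|_1)^n/n!$, and along every path the series defining $D(t)$ converges in operator norm on each $L^p$. Averaging removes the growth in $t$.

\begin{lemma}\label{key}
Let $V$ be a Schwartz function, $p\geq2$ an even integer, and $f\in L^p$ deterministic. Then, for all $t\geq0$ and $n\geq1$,
$$
\big(\E\|D_n(t)f\|_p^p\big)^{1/p}\leq(p\kappa)^n\|f\|_p.
$$
Consequently, if $p\kappa\leq1/2$,
\begin{equation}\label{D}
\big(\E\|D(t)f\|_p^p\big)^{1/p}\leq2p\kappa\|f\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Write $|D_n(t)f|^p$ as a product of $p$ copies of (\ref{Dn}), half of them conjugated. This is an integral over $N=np$ times and $N$ frequencies. Integrate in $x$ and take the expectation; Fubini's theorem applies because $\widehat V\in L^1$.

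The variable $x$ occurs only in a product of $p$ deterministic functions of the form $f_{s,\xi}$ or $\overline{f_{s,\xi}}$. By H\"older's inequality, the integral of this product has modulus at most $\|f\|_p^p$. The path occurs only in the product of the $N$ phases, whose expectation is the function $\phi$ of Lemma \ref{gauss} for a certain choice of signs. Hence
$$
\E\|D_n(t)f\|_p^p\leq\|f\|_p^p\int_{\Sigma^p}\int_{\R^{3N}}\phi(s,\xi)\prod_{k=1}^N|\widehat V(\xi_k)|\dd\xi\dd s.
$$

Split $\Sigma^p$, up to a null set, according to the order of the $N$ times. Within each copy of $\Sigma$ they are already ordered. An order is therefore determined by saying which of the $p$ copies contains the smallest time, which the next, and so on. So there are at most $p^N$ pieces. After relabeling the variables, Lemma \ref{gauss} bounds the integral over each piece by $\kappa^N$. This proves the first claim, and (\ref{D}) follows by summing the geometric series.
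\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For Schwartz $V$, combine (\ref{series}) and (\ref{D}). In general, choose Schwartz functions $V_j\to V$ in $L^{3/2,1}$, scaled so that $\|V_j\|_{L^{3/2,1}}\leq\|V\|_{L^{3/2,1}}$. By Lemma \ref{wp}, the corresponding solutions satisfy $Z_j(t)\to Z(t)$ in $L^2$ along every path. The $L^p$ norm is lower semicontinuous under $L^2$ convergence, so Fatou's lemma gives the claim.
\end{proof}

\section{Strichartz estimates on average}\label{strichartz}

\begin{proof}[Proof of Theorem \ref{thm}]
The hypothesis on $\alpha$ says that $\kappa\leq1/16$. Let $\|Z_0\|_2=1$. By monotone convergence, it is enough to show that
$$
\E\|Z-e^{it\Delta}Z_0\|_{X([0,T])}^2\les\kappa^2
$$
for every finite $T$. By Lemma \ref{wp} and Fatou's lemma, with $V_j$ as above, we may assume that $V$ is a Schwartz function.

\smallskip
\emph{The $L^2_tL^{6,2}_x$ norm.} We interpolate (\ref{D}) between $p=2$ and $p=8$. By (\ref{lorentz}),
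$$
\|f\|_{L^{6,2}}^2\approx\int_0^\infty\big(\lambda^{-8/9}K(\lambda,f)\big)^2\frac{d\lambda}{\lambda},\qquad K(\lambda,f)=\inf_{f=f_0+f_1}\big(\|f_0\|_2+\lambda\|f_1\|_8\big).
$$
For each deterministic splitting $f=f_0+f_1$, linearity of $D(t)$ and (\ref{D}) give
$$
\|K(\lambda,D(t)f)\|_{L^2_\omega}\leq4\kappa\|f_0\|_2+16\kappa\lambda\|f_1\|_8.
$$
The left side is thus at most $16\kappa K(\lambda,f)$. Squaring and integrating in $\lambda$, we get $\E\|D(t)f\|_{L^{6,2}}^2\les\kappa^2\|f\|_{L^{6,2}}^2$. Take $f=e^{it\Delta}Z_0$ and integrate in $t$. By (\ref{series}) and (\ref{hom}),
$$
\E\|Z-e^{it\Delta}Z_0\|_{L^2_tL^{6,2}_x}^2\les\kappa^2\|e^{it\Delta}Z_0\|_{L^2_tL^{6,2}_x}^2\les\kappa^2.
$$

\smallskip
\emph{The $L^\infty_tL^2_x$ norm.} The process $R(t)=\|Z(t)-e^{it\Delta}Z_0\|_2$ is continuous and adapted, and $\|R(T)\|_{L^2_\omega}\leq4\kappa$ by Proposition \ref{prop}. Since the free flow is unitary, for $t\leq T$
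\begin{equation}\label{triangle}
R(t)\leq R(T)+\|Z(T)-e^{i(T-t)\Delta}Z(t)\|_2.
\end{equation}
The function $(x,s)\mapsto Z(x+\alpha B_t,t+s)$ solves (\ref{eq}) for the Brownian motion $B_{t+s}-B_t$. This motion is independent of $\F_t$, while the initial data are $\F_t$-measurable. Proposition \ref{prop} with $p=2$ therefore applies conditionally:
$$
\E\big(\|Z(T)-e^{i(T-t)\Delta}Z(t)\|_2\,\big|\,\F_t\big)\leq4\kappa\|Z(t)\|_2\leq4\kappa+\tfrac14R(t).
$$
Conditioning (\ref{triangle}) on $\F_t$, we find that almost surely
$$
\tfrac34R(t)\leq\E\big(R(T)\mid\F_t\big)+4\kappa.
$$
By Doob's inequality, the supremum of the martingale $\E(R(T)\mid\F_t)$ over rational $t\in[0,T]$ has $L^2_\omega$ norm at most $2\|R(T)\|_{L^2_\omega}\leq8\kappa$. As $R$ is continuous, $\|\sup_{t\leq T}R(t)\|_{L^2_\omega}\leq16\kappa$.
\end{proof}

As in \cite{BeSo1}, scattering is a consequence.

\begin{corollary}
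Under the hypotheses of Theorem \ref{thm}, for each $Z_0\in L^2$ the limit $W(Z_0)=\lim_{t\to\infty}e^{-it\Delta}Z(t)$ exists in $L^2$ almost surely, and
$$
\E\|W(Z_0)-Z_0\|_2\les\alpha^{-2}\|V\|_{L^{3/2,1}}\|Z_0\|_2.
$$
\end{corollary}

\begin{proof}
By Duhamel's formula, (\ref{inhom}) and H\"older's inequality,
$$
\|e^{-ib\Delta}Z(b)-e^{-ia\Delta}Z(a)\|_2\les\|V\|_{L^{3/2,1}}\|Z\|_{L^2([a,b];L^{6,2})}.
$$
Almost surely the right side tends to zero as $a,b\to\infty$. Finally, $\|W(Z_0)-Z_0\|_2\leq\|Z-e^{it\Delta}Z_0\|_{L^\infty_tL^2_x}$.
\end{proof}

\begin{remark}\label{sharp}
Let $V\neq0$ be a Schwartz function, let $Z_0$ be a Gaussian, and take $t=\alpha^{-2}$. By (\ref{Dn}) and dominated convergence, as $\alpha\to\infty$,
\begin{align*}
\alpha^2\,\E D_1(t)e^{it\Delta}Z_0&=-i\int_0^1\int_{\R^3}\widehat V(\xi)e^{-r|\xi|^2/2}G_{(1-r)t,\xi}\,e^{it\Delta}Z_0\dd\xi\dd r\\
&\longrightarrow-i\Big(\int_0^1e^{r\Delta/2}V\dd r\Big)Z_0\neq0
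\end{align*}
in $L^2$. By Lemma \ref{key}, the terms with $n\geq2$ contribute $O(\alpha^{-4})$ to $\E\|Z(t)-e^{it\Delta}Z_0\|_2$. Hence the rate $\alpha^{-2}$ in Theorem \ref{thm} cannot be improved.
\end{remark}

\appendix
\section{The equation along one path}\label{app}

For completeness, we recall the standard construction of the solution. Fix a continuous path $B_t$. A solution of (\ref{eq}) is a function $Z$ that belongs to $X([0,T])$ for every finite $T$ and satisfies
$$
Z(t)=e^{it\Delta}Z_0-i\int_0^te^{i(t-s)\Delta}V(x-\alpha B_s)Z(s)\dd s.
$$

\begin{lemma}\label{wp}
For $V\in L^{3/2,1}$ and $Z_0\in L^2$ there is exactly one solution. If $V_j\to V$ in $L^{3/2,1}$, the corresponding solutions converge in $X([0,T])$ for every finite $T$.
\end{lemma}

\begin{proof}
On $I=[a,a+\tau]$ let $\Lambda_VF(t)=-i\int_a^te^{i(t-s)\Delta}V(x-\alpha B_s)F(s)\dd s$. By (\ref{inhom}) and H\"older's inequality,
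$$
\|\Lambda_V\|_{X(I)\to X(I)}\les\min\big(\|V\|_{L^{3/2,1}},\ \tau\|V\|_\infty\big).
$$
Write $V$ as a bounded function plus a function that is small in $L^{3/2,1}$. Then $\|\Lambda_V\|\leq1/2$ for some $\tau>0$ independent of $a$. The unique solution on $I$ is $(1-\Lambda_V)^{-1}e^{i(t-a)\Delta}Z(a)$. It depends continuously on $Z(a)$ and $V$, because $\|\Lambda_{V_j}-\Lambda_V\|\les\|V_j-V\|_{L^{3/2,1}}$. Finitely many such intervals cover $[0,T]$.
\end{proof}

For Schwartz $V$, the remainder after $n$ iterations of Duhamel's formula has $L^2$ norm at most $(t\|V\|_\infty)^n\sup_{s\leq t}\|Z(s)\|_2/n!$. This justifies (\ref{series}) and shows that $Z$ is measurable and adapted. By the lemma, these two properties pass to every $V\in L^{3/2,1}$.

\begin{thebibliography}{BeSo2}

\bibitem[BeSo1]{BeSo1} M.\ Beceanu, A.\ Soffer, \emph{The Schr\"odinger equation with potential in random motion}, arXiv:1111.4584.

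\bibitem[BeSo2]{BeSo2} M.\ Beceanu, A.\ Soffer, \emph{A semilinear Schr\"odinger equation with random potential}, arXiv:1903.03451.

\bibitem[BeL\"o]{BeLo} J.\ Bergh, J.\ L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer-Verlag, 1976.

\bibitem[CaGu]{CaGu} R.\ Catellier, M.\ Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process.\ Appl.\ 126 (2016), pp.\ 2323--2366.

\bibitem[Che]{Che} S.\ E.\ Cheremshantsev, \emph{Theory of scattering by a Brownian particle}, Trudy Mat.\ Inst.\ Steklov.\ 184 (1990), pp.\ 5--104.

\bibitem[HaLi]{HaLi} G.\ H.\ Hardy, J.\ E.\ Littlewood, \emph{Notes on the theory of series (XIX): a problem concerning majorants of Fourier series}, Quart.\ J.\ Math.\ 6 (1935), pp.\ 304--315.

\bibitem[JSS]{JSS} J.-L.\ Journ\'e, A.\ Soffer, C.\ D.\ Sogge, \emph{Decay estimates for Schr\"odinger operators}, Comm.\ Pure Appl.\ Math.\ 44 (1991), pp.\ 573--604.

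\bibitem[KeTa]{KeTa} M.\ Keel, T.\ Tao, \emph{Endpoint Strichartz estimates}, Amer.\ J.\ Math.\ 120 (1998), pp.\ 955--980.

\bibitem[Kha]{Kha} R.\ Z.\ Khas'minskii, \emph{On positive solutions of the equation $\mathfrak Au+Vu=0$}, Theory Probab.\ Appl.\ 4 (1959), pp.\ 309--318.

\bibitem[ONe]{ONe} R.\ O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math.\ J.\ 30 (1963), pp.\ 129--142.

\bibitem[Pil]{Pil} C.-A.\ Pillet, \emph{Asymptotic completeness for a quantum particle in a Markovian short range potential}, Commun.\ Math.\ Phys.\ 105 (1986), pp.\ 259--280.

\bibitem[SoWu]{SoWu} A.\ Soffer, X.\ Wu, \emph{$L^p$ boundedness of the scattering wave operators of Schr\"odinger dynamics with time-dependent potentials and applications, Part I}, arXiv:2012.14356.

\bibitem[Yaj]{Yaj} K.\ Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J.\ Math.\ Soc.\ Japan 47 (1995), pp.\ 551--581.

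\end{thebibliography}
\end{document}
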